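\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Inner functions in the numerical radius ball]
{Inner Functions in the Numerical Radius Unit Ball via a Dual Extremal Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahmed, Bhowmik, Das and Sau recently proved a Carath\'eodory approximation
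theorem for holomorphic matrix functions with values in the numerical radius
unit ball. They deduced it from the fact that $\nu$-inner functions are generic
among the solutions of a non-extremal interpolation problem. We give a short
proof of both results. A minimum problem in $H^1$ produces an interpolant whose
boundary values are normed by invertible matrices, and a first-order
computation shows that such values are extremal numerical contractions. The
proof needs neither Baire category nor measurable selection. A final,
independent section shortens the proof of the factorization criterion for
solvability.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Inner functions occupy a special place in interpolation on the unit disk $\D$.
A solvable finite Nevanlinna--Pick problem always has an inner solution, and
Carath\'eodory's theorem says that every Schur function is a locally uniform
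limit of finite Blaschke products; see \cite[Chapter~I]{Garnett}. Both facts are
usually proved with the Schur algorithm, which relies on the automorphisms of
the target disk. A second route goes through dual extremal problems. It was
developed by Rogosinski and Shapiro \cite{RS}, among others, and was applied to
problems with interpolation constraints by Hejhal \cite{Hejhal}. This route
relies on the convexity of the target rather than on its symmetry, and Royden
and Wong used it to study extremal disks in convex domains \cite{RWK}.

Ahmed, Bhowmik, Das and Sau \cite{ABDS} recently took as target the ball
\[
 \overline\Omega_\nu=\{T\in M_d:\nu(T)\le1\},\qquad
 \nu(T)=\sup_{\|x\|=1}|\langle Tx,x\rangle| ,
\]
where $M_d$ is the space of complex $d\times d$ matrices. They call a
holomorphic map $\D\to\overline\Omega_\nu$ a \emph{$\nu$-Schur function}. It is
\emph{$\nu$-inner} if almost all of its boundary values are extremal numerical
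contractions in the sense of Dritschel and Woerdeman \cite{DW}. Their main
theorem is that the $\nu$-inner functions are dense in the $\nu$-Schur class for
the compact-open topology \cite[Theorem~5.10]{ABDS}. It rests on a finer
statement: the $\nu$-inner solutions of a non-extremal interpolation problem
contain a dense $G_\delta$ subset of the set of all solutions
\cite[Theorem~5.9]{ABDS}.

The proof in \cite{ABDS} applies the Baire--Osgood theorem to the boundary value
map and shows that each point of continuity is $\nu$-inner. For this, a
description of extremality by positive defects is quoted from a companion
manuscript, and a Borel field of defects is selected. The field is then
smoothed, approximated by Laurent polynomials, and turned into a sequence of
analytic perturbations, which are corrected at the nodes.

In this article we prove both statements (Theorems~\ref{thm:interp}
and~\ref{thm:approx}) by the dual route. The argument has two parts.
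\begin{enumerate}
\item A point of $\overline\Omega_\nu$ that maximizes $T\mapsto\re\tr(TK)$ for
an \emph{invertible} matrix $K$ is an extremal numerical contraction
(Lemma~\ref{lem:normed}).
\item Minimizing a convex functional over the $H^1$ matrix functions with value
$I$ at the origin gives a minimizer $k$. The Hahn--Banach theorem then gives an
interpolant that, at almost every boundary point, is such a maximizer with $K$ a
unimodular multiple of $k$. Since $\det k(0)=1$, these matrices $K$ are
invertible almost everywhere (Proposition~\ref{prop:coset}).
\end{enumerate}
Density follows from Schwarz's lemma, as in the classical proof of
Carath\'eodory's theorem. The $G_\delta$ property is a separate semicontinuity
statement and is not needed for approximation.

The variational idea is not new. Our minimum problem is dual to maximizing a
mean value over a coset of $H^\infty$ (Remark~\ref{rem:max}). That is how
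Garnett \cite[Chapter~IV, Section~4]{Garnett} proves the theorem of Adamyan,
Arov and Krein \cite{AAK} on unimodular functions in a coset; see also
\cite{MR}. Supporting a convex target along a holomorphic disk by an $H^1$
function is the method of \cite{RWK}. By itself this places the boundary values
only on the topological boundary of the target. What we add is
Lemma~\ref{lem:normed}, combined with the normalization $k(0)=I$, which places
them among the extremal numerical contractions.

Sections~\ref{sec:prelim} and~\ref{sec:inner} contain the complete proof and use
no result of \cite{ABDS}. Section~\ref{sec:factor} is a supplement. It proves
the factorization theorems of \cite{ABDS} and the resulting solvability
criterion by the scheme of that paper, but without the Borel selection lemma or
partitions of unity. We do not revisit the Nehari-type criterion
\cite[Theorem~4.5]{ABDS}.

\section{The dual norm and extremal numerical contractions}\label{sec:prelim}

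\subsection{The $\nu$-Schur functions and duality}
Let $m$ be normalized Lebesgue measure on the unit circle $\T$. We write $L^p$
and $H^p$ for the Lebesgue and Hardy spaces of $M_d$-valued functions, and
identify a function in $H^p$ with its boundary function. For $f\in H^\infty$
put
\[
 \|f\|_{\nu,\infty}=\sup_{z\in\D}\nu(f(z))
 =\operatorname*{ess\,sup}_{\zeta\in\T}\nu(f(\zeta)).
\]
The second equality follows from the scalar case, applied to the functions
$\langle f(\cdot)x,x\rangle$. Thus $f$ is $\nu$-Schur exactly when
$\|f\|_{\nu,\infty}\le1$.

The norm on $M_d$ dual to $\nu$ is
\[
 \nu^*(K)=\max\{\re\tr(TK):\nu(T)\le1\}.
\]
For $u\in L^1$ and $G\in L^\infty$ we set
\[
 \|u\|_1=\int_\T\nu^*(u)\,dm,\qquad [G,u]=\re\int_\T\tr(Gu)\,dm .
\]
We use three standard facts; for the scalar theory see
\cite[Chapter~II]{Garnett}.
\begin{itemize}
\item[(a)] A real-linear functional $\ell$ on $L^1$ with $\ell(u)\le\|u\|_1$
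for all $u$ has the form $[G,\cdot\,]$, where $\nu(G)\le1$ a.e. This is
$L^1$--$L^\infty$ duality for a finite-dimensional normed space.
\item[(b)] A holomorphic function $u:\D\to M_d$ is in $H^1$ if and only if
$\sup_{r<1}\int_\T\nu^*(u(r\zeta))\,dm(\zeta)$ is finite, and this supremum is
then $\|u\|_1$. Bounded subsets of $H^1$ are locally uniformly bounded in $\D$.
\item[(c)] A scalar Hardy function of any exponent $p>0$ that is not
identically zero has nonzero boundary values a.e.
\end{itemize}

\subsection{A sufficient condition for extremality}
An operator of numerical radius at most one is called a \emph{numerical
contraction}.

\begin{definition}[\cite{DW,ABDS}]\label{def:extremal}
A matrix $T\in\overline\Omega_\nu$ is an \emph{extremal numerical contraction},
written $T\in\partial_e$, if $B=0$ whenever $\mathcal K$ is a Hilbert space and
\begin{equation}\label{eq:ext}
 S=\begin{bmatrix}T&B\\0&C\end{bmatrix}
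\end{equation}
is a numerical contraction on $\C^d\oplus\mathcal K$. A function $f\in H^\infty$
is \emph{$\nu$-inner} if $f(\zeta)\in\partial_e$ for a.e.\ $\zeta\in\T$.
\end{definition}

\begin{lemma}\label{lem:normed}
If $\nu(T)\le1$ and $\re\tr(TK)=\nu^*(K)$ for some invertible $K\in M_d$, then
$T\in\partial_e$.
\end{lemma}

\begin{proof}
Let $S$ in \eqref{eq:ext} be a numerical contraction, and put
$X=B^*K^{-1}:\C^d\to\mathcal K$. For $t>0$, a unit vector $x\in\C^d$ and
$y=x\oplus tXx$, we have
\[
 \langle(T+tBX)x,x\rangle=\langle Sy,y\rangle-t^2\langle CXx,Xx\rangle .
\]
Since $\nu(C)\le\nu(S)\le1$, it follows that $\nu(T+tBX)\le1+2t^2\|X\|^2$.
Hence
\[
 \nu^*(K)+t\tr(BB^*)=\re\tr\bigl((T+tBX)K\bigr)
 \le(1+2t^2\|X\|^2)\,\nu^*(K).
\]
Cancel $\nu^*(K)$, divide by $t$ and let $t\to0$. This gives $\tr(BB^*)=0$, so
$B=0$.
\end{proof}

\section{The $\nu$-inner functions}\label{sec:inner}

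\subsection{Existence via a minimum problem}
The next proposition supplies all the $\nu$-inner functions that we need.

\begin{proposition}\label{prop:coset}
Let $f\in H^\infty$ satisfy $\|f\|_{\nu,\infty}<1$, and let $b$ be a scalar
finite Blaschke product. Then $f+bH^\infty$ contains a $\nu$-inner function.
\end{proposition}

\begin{proof}
Put $\varphi=\bar bf$ on $\T$ and $J(u)=\|u\|_1-[\varphi,u]$. Then
\begin{equation}\label{eq:coercive}
 J(u)\ge(1-\|f\|_{\nu,\infty})\,\|u\|_1\ge0\qquad(u\in L^1).
\end{equation}
Let $\mu\ge0$ be the infimum of $J$ on $\{u\in H^1:u(0)=I\}$.

\smallskip\noindent\emph{Step 1: the infimum is attained.}
A minimizing sequence $(u_n)$ is bounded in $H^1$ by \eqref{eq:coercive}. By
Montel's theorem we may assume that it converges locally uniformly to some $k$.
Then $k(0)=I$, and (b) gives $k\in H^1$ and $\|k\|_1\le\liminf\|u_n\|_1$. Fix
$r<1$ larger than the moduli of the zeros of $b$. As $\bar b=1/b$ on $\T$,
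Cauchy's theorem gives
\[
 [\varphi,u]=\re\int_\T\frac{\tr\bigl(f(r\zeta)u(r\zeta)\bigr)}{b(r\zeta)}
 \,dm(\zeta)\qquad(u\in H^1).
\]
Hence $[\varphi,u_n]\to[\varphi,k]$, and so $J(k)=\mu$.

\smallskip\noindent\emph{Step 2: the interpolant.}
On the real subspace $\{u\in H^1:u(0)\in\R I\}$ of $L^1$ define
\[
 \ell(u)=[\varphi,u]+t\mu,\qquad\text{where }u(0)=tI .
\]
We have $t\mu\le J(u)$: for $t>0$ because $J(u)=tJ(u/t)$, and for $t\le0$ by
\eqref{eq:coercive}. Thus $\ell(u)\le\|u\|_1$, with equality at $u=k$. By the
Hahn--Banach theorem and (a), $\ell$ is the restriction of $[G,\cdot\,]$ for some
$G\in L^\infty$ with $\nu(G)\le1$ a.e. Taking $u=z^nA$ with $n\ge1$ and
$A\in M_d$ shows that the Fourier coefficients of $G-\varphi$ of negative index
vanish. Therefore
\[
 F=bG=f+b(G-\varphi)
\]
lies in $f+bH^\infty$, and $\nu(F)\le1$ a.e.

\smallskip\noindent\emph{Step 3: the boundary values.}
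The function $\nu^*(k)-\re\tr(Gk)$ is nonnegative and has integral
$\|k\|_1-\ell(k)=0$. So with $K=\bar bk$ we have
\begin{equation}\label{eq:support}
 \re\tr(FK)=\nu^*(K)\quad\text{a.e.\ on }\T .
\end{equation}
The scalar function $\det k$ is a Hardy function of exponent $1/d$, and
$\det k(0)=1$. By (c), $K$ is invertible a.e. Lemma~\ref{lem:normed} now shows
that $F(\zeta)\in\partial_e$ a.e.
\end{proof}

\begin{remark}\label{rem:max}
If $F=f+bH$ is any $\nu$-Schur function in the coset, then
\[
 [\varphi,k]+\re\tr H(0)=[\bar bF,k]\le\|k\|_1 .
\]
So $\re\tr H(0)\le\mu$, with equality exactly when \eqref{eq:support} holds.
Thus the proof shows that the maximum of $\re\tr H(0)$ is $\mu$, and that
\emph{every} maximizer is $\nu$-inner.
\end{remark}

\subsection{The topological type of the $\nu$-inner class}

\begin{lemma}\label{lem:Gdelta}
The $\nu$-inner functions form a $G_\delta$ subset of the $\nu$-Schur class in
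the compact-open topology.
\end{lemma}

\begin{proof}
For $T\in\overline\Omega_\nu$ put
\[
 \rho(T)=\sum_{i=1}^d\max\Bigl\{\re v_i:\ v\in\C^d,\ a\in\C,\
 \nu\Bigl(\begin{bmatrix}T&v\\0&a\end{bmatrix}\Bigr)\le1\Bigr\}.
\]
The triples $(T,v,a)$ satisfying the constraint form a compact convex set that
contains every $(T,0,0)$. Hence $\rho$ is bounded, nonnegative, concave and
upper semicontinuous. It vanishes on $\partial_e$. If $T\notin\partial_e$, take
a numerical contraction \eqref{eq:ext} with $B\ne0$, and a unit vector
$y\in\mathcal K$ such that $By$ has a positive coordinate. Compressing to
$\C^d\oplus\C y$ shows that $\rho(T)>0$.

The $\nu$-Schur functions that are not $\nu$-inner therefore form the union of
the sets
\[
 E_n=\Bigl\{f\in H^\infty:\ \|f\|_{\nu,\infty}\le1,\
 \int_\T\rho(f)\,dm\ge\frac1n\Bigr\},\qquad n\ge1 .
\]
Each $E_n$ is convex. It is norm closed in $H^2$, by Fatou's lemma along an
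a.e.\ convergent subsequence, and hence it is weakly closed. A locally uniformly
convergent sequence of $\nu$-Schur functions converges weakly in $H^2$, because
it is bounded and its Taylor coefficients converge. So $E_n$ is closed in the
compact-open topology.
\end{proof}

\subsection{Interpolation and approximation}
Let $\lambda_1,\dots,\lambda_N\in\D$ be distinct and let $W_1,\dots,W_N\in M_d$.
A \emph{solution} of the $\nu$-interpolation problem $\lambda_j\mapsto W_j$ is a
$\nu$-Schur function $F$ with $F(\lambda_j)=W_j$ for all $j$. The problem is
\emph{non-extremal} if it has a solution with $\|F\|_{\nu,\infty}<1$.

\begin{theorem}\label{thm:interp}
The $\nu$-inner solutions of a non-extremal $\nu$-interpolation problem form a
dense $G_\delta$ subset of the set of all solutions, in the compact-open
topology.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Gdelta}, only density remains. Let $g$ be any solution, let
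$h$ be a solution with $\|h\|_{\nu,\infty}<1$, and let $b$ be a finite Blaschke
product vanishing at the nodes. For $n\ge1$, the function
$g_n=(1-\frac1n)g+\frac1nh$ is a solution with $\|g_n\|_{\nu,\infty}<1$.
Proposition~\ref{prop:coset} gives a $\nu$-inner function
$F_n\in g_n+z^nbH^\infty$, which is again a solution. The function
$(F_n-g_n)/z^n$ is in $H^\infty$ and has numerical radius at most $2$ a.e.\ on
$\T$, hence also in $\D$. Therefore
\begin{equation}\label{eq:rate}
 \nu\bigl(F_n(z)-g(z)\bigr)\le2|z|^n+\frac2n\qquad(z\in\D),
\end{equation}
and $F_n\to g$ locally uniformly.
\end{proof}

\begin{theorem}\label{thm:approx}
Every $\nu$-Schur function $g$ is the limit, in the compact-open topology, of a
sequence of $\nu$-inner functions.
\end{theorem}

\begin{proof}
Repeat the preceding argument with no nodes, that is, with $h=0$ and $b=1$. The
resulting $\nu$-inner functions satisfy \eqref{eq:rate}.
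\end{proof}

\section{Factorization and the solvability criterion}\label{sec:factor}

This section is independent of the preceding one. As in \cite{ABDS}, we complete
the boundary values by Ando's theorem and then take spectral factors. Two steps
are shorter. Strict positivity is an open condition, so a measurable completion
can be picked from a countable set. Fej\'er means then turn it into a polynomial
completion. For $T\in M_d$ and Hermitian $Z\in M_d$, write
\[
 A(T,Z)=\begin{bmatrix}2I-Z&T^*\\T&Z\end{bmatrix}.
\]
We use the following published results, in which $\|\cdot\|_\infty$ is the
supremum of the operator norm.
\begin{itemize}
\item \emph{Ando's theorem} \cite{Ando}. If $\nu(T)\le1$, then
$A(T,Z)\succeq0$ for some Hermitian $Z$.
\item \emph{Spectral factorization} \cite{WM,HL,Rosenblatt}. If $w\in L^\infty$
and $w\succeq\varepsilon I$ a.e.\ for some $\varepsilon>0$, then
$w=\Phi\Phi^*=\Psi^*\Psi$ a.e., where $\Phi$ and $\Psi$ are invertible elements
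of $H^\infty$, and in particular outer. If $w$ is a trigonometric polynomial,
they can be taken to be polynomials that are invertible on $\overline\D$.
\item \emph{The matrix Pick theorem} \cite{AM}. There is $G\in H^\infty$ with
$\|G\|_\infty\le1$ and $G(\lambda_j)=G_j$ for all $j$ if and only if
\begin{equation}\label{eq:pick}
 \left[\frac{I-G_iG_j^*}{1-\lambda_i\bar\lambda_j}\right]_{i,j=1}^N\succeq0 .
\end{equation}
\end{itemize}

\begin{theorem}[{\cite[Theorem~3.8, Corollary~3.9, Theorem~3.11]{ABDS}}]
\label{thm:factor}
A function $f$ is $\nu$-Schur if and only if $f=\Phi_1G\Phi_2$, where
$\Phi_1,\Phi_2,G\in H^\infty$, $\|G\|_\infty\le1$ and
\begin{equation}\label{eq:energy}
 \Phi_1\Phi_1^*+\Phi_2^*\Phi_2\preceq2I\quad\text{a.e.\ on }\T .
\end{equation}
If $\|f\|_{\nu,\infty}<1$, one can take $\|G\|_\infty<1$ and $\Phi_1,\Phi_2$
outer, with equality in \eqref{eq:energy}. If in addition $f$ is continuous on
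$\overline\D$, then $\Phi_1,\Phi_2$ can also be taken to be polynomials that are
invertible on $\overline\D$. In that case $G$ is rational whenever $f$ is.
\end{theorem}

\begin{proof}
Given such a factorization and a unit vector $x$, we have
$|\langle fx,x\rangle|\le\|\Phi_2x\|\,\|\Phi_1^*x\|\le1$ a.e.\ on $\T$. So $f$
is $\nu$-Schur.

Now let $\|f\|_{\nu,\infty}<c<1$ and $\varepsilon=(1-c)/3$. We have
\[
 A\bigl(T,cZ+(1-c)I\bigr)=cA(T/c,Z)+3\varepsilon I .
\]
So Ando's theorem gives, for a.e.\ $\zeta$, a Hermitian $Z$ with
$A(f(\zeta),Z)\succeq3\varepsilon I$. Fix a dense sequence of Hermitian
matrices, and let $L(\zeta)$ be its first term with
$A(f(\zeta),L(\zeta))\succeq2\varepsilon I$. Then $L$ is measurable and
$0\preceq L\preceq2I$. The Fej\'er kernel is a probability density, so the
Fej\'er means satisfy $A(\sigma_nf,\sigma_nL)\succeq2\varepsilon I$. If $f$ is
continuous, then $\sigma_nf\to f$ uniformly, and we replace $L$ by the
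trigonometric polynomial $\sigma_nL$ for a large $n$. In either case
$A(f,L)\succeq\varepsilon I$ a.e.

Take spectral factorizations $L=\Phi_1\Phi_1^*$ and $2I-L=\Phi_2^*\Phi_2$, and
put $G=\Phi_1^{-1}f\Phi_2^{-1}\in H^\infty$. With
$D=\operatorname{diag}(\Phi_2,\Phi_1^*)$ we have, a.e.\ on $\T$,
\[
 D^*\begin{bmatrix}I&G^*\\G&I\end{bmatrix}D=A(f,L)\succeq\varepsilon I
 \succeq\frac\varepsilon2D^*D .
\]
Hence $\|G\|_\infty\le1-\varepsilon/2$. This proves the assertions for
$\|f\|_{\nu,\infty}<1$.

For a general $\nu$-Schur function $f$, factor $rf$ for $0<r<1$. The factors
satisfy \eqref{eq:energy} throughout $\D$, because each function
$\|\Phi_1^*x\|^2+\|\Phi_2x\|^2$ is dominated by the Poisson integral of its
boundary values. Let $r\to1$ along a sequence for which all three factors
converge locally uniformly. The limits factor $f$. They satisfy
\eqref{eq:energy} in $\D$, and hence a.e.\ on $\T$.
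\end{proof}

\begin{corollary}[{\cite[Theorem~4.3]{ABDS}}]
The $\nu$-interpolation problem $\lambda_j\mapsto W_j$ is solvable if and only
if
\[
 W_j=\Phi_1(\lambda_j)G_j\Phi_2(\lambda_j)\qquad(1\le j\le N)
\]
for some $\Phi_1,\Phi_2\in H^\infty$ satisfying \eqref{eq:energy} and some
$G_1,\dots,G_N\in M_d$ satisfying \eqref{eq:pick}. For a non-extremal problem,
one can take $\Phi_1,\Phi_2$ to be outer polynomials with equality in
\eqref{eq:energy}, and the matrix \eqref{eq:pick} to be positive definite. The
targets of any solvable problem are limits of targets of non-extremal problems
with the same nodes.
\end{corollary}

\begin{proof}
The equivalence is Theorem~\ref{thm:factor} combined with the matrix Pick
theorem. Suppose that $h$ is a solution with $\|h\|_{\nu,\infty}<1$. Then
$\|\sigma_nh\|_{\nu,\infty}\le\|h\|_{\nu,\infty}$ and
$\sigma_nh(\lambda_j)\to W_j$. For large $n$, adding the Lagrange interpolant of
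the errors to $\sigma_nh$ gives a polynomial solution of norm less than one.
Factor it by Theorem~\ref{thm:factor}, and put $G_j=G(\lambda_j)$. If
$\|G\|_\infty<s<1$, the Pick theorem applied to $G/s$ shows that the matrix
\eqref{eq:pick} dominates the positive definite matrix
$(1-s^2)[(1-\lambda_i\bar\lambda_j)^{-1}I]$. For the last assertion, use the
targets $rW_j$ with $r\uparrow1$.
\end{proof}

\end{document}
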